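\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}

\title[Torsion points with rational $j$-invariant]{Torsion points of elliptic curves with rational $j$-invariant over number fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive integer $d$ we determine the orders of the torsion points on elliptic curves with rational $j$-invariant over number fields of degree $d$. The result is unconditional. In particular, it does not assume an answer to Serre's uniformity question.
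\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $d$ and $E/K$ an elliptic curve. By Merel's theorem the order of $E(K)_{tors}$ is bounded in terms of $d$. For a given class of curves one can therefore ask for the finite list of orders of torsion points in degree $d$. The following is known.
\begin{enumerate}
\item For arbitrary curves the list is known for $d\le 6$. See \cite{Maz,KKM,DN,Naj} and the references there.
\item For CM curves, the degrees in which a point of given order occurs were studied by Bourdon and Clark \cite{BC}.
\item For curves with $j(E)\in\Q$, Gu\v{z}vi\'c \cite{Guz} found the list for every prime $d$. This was extended to $\Q$-curves in \cite{CN,Nov}. Bourdon, Gill, Rouse and Watson \cite{BGRW} restricted the orders that occur in odd degree.
\item Terao \cite{Ter} found the degrees that occur infinitely often among points of $X_1(n)$ with rational $j$-invariant. He found all degrees of such non-CM points assuming a conjecture of Zywina, which contains a positive answer to Serre's uniformity question.
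\end{enumerate}

We extend the main theorems of \cite{Guz} from prime degrees to all degrees, with no hypothesis. For $n\ge3$ let $\delta(n)=\frac{n^2}{2}\prod_{p\mid n}(1-p^{-2})$ be the degree of $X_1(n)\to X(1)$. For $D\in\{-3,-4,-7,-8,-11,-19,-43,-67,-163\}$ let $w_D$ be the number of roots of unity in $\Q(\sqrt D)$, and put
\[ b_D(n)=\frac{w_D}{2}\prod_{p\mid \gcd(n,D)}(p+1)\prod_{p^k\| n,\ (\frac Dp)=1}p^{k-1}(p+1). \]
Let $c_D(n)=b_D(n)/2$ if some prime factor of $n$ splits in $\Q(\sqrt D)$, and $c_D(n)=b_D(n)$ otherwise. Let $\mathcal A(n)$ consist of
\begin{enumerate}
\item[(a)] the nine numbers $c_D(n)$;
\item[(b)] $b_{-3}(n)$ if $4\mid n$, \ $b_{-4}(n)$ if $8\mid n$, \ and $3c_{-3}(n)$ if $27\mid n$;
\item[(c)] the numbers $c$ in the following table for which $m\mid n$.
\end{enumerate}
\[\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccccc}
m&5&7&8&9&10&11&12&13&15&16&17&21&25&28&37\\ \hline
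c&12&24&24&36&36&12&48&28,\,42&48&48&36&64&60&32&114
\end{array}\]

\begin{theorem}\label{main}
Let $d\ge1$ and $n\ge4$. There exist a number field $K$ of degree $d$ and an elliptic curve $E/K$ with $j(E)\in\Q$ and a point of order $n$ in $E(K)$ if and only if $\delta(n)/c$ divides $d$ for some $c\in\mathcal A(n)$.
\end{theorem}

The orders $n\le3$ occur in every degree. The non-CM part (c) agrees with Terao's conditional list.

The proof does not determine all Galois images. It shows that the degree of any torsion point, even on a curve with an unexpected image, is a multiple of a degree that is known to occur. Section 3 replaces the points of order $n$ by a product of very small Galois sets. Sections 4--6 treat curves with an isogeny or a split Cartan prime. Section 7 bounds the entanglement between any number of non-split Cartan primes. There, too much entanglement makes $j$ integral, by a quantitative form of Mazur's formal immersion argument, and this contradicts an archimedean inequality. This two-step plan, and the use of canonical subgroups, come from the work of Le Fourn--Lemos \cite{LFL} and Furio--Lombardo \cite{FL} on a single prime. Section 8 treats CM curves and existence. Several results quoted in Section 2 are computer-assisted, but we need no new machine computation.

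\section{Notation and auxiliary results}

Until Section 8, $E/\Q$ is a non-CM elliptic curve with invariants $j$ and $\Delta$. We write $x\sim y$ if $x/y$ is a rational square, so that $\Delta\sim j-1728$. For rational numbers, $x\mid y$ means $y/x\in\Z$. Ranks and torsion of specific elliptic curves are taken from \cite{Cre}.

\begin{theorem}[\cite{Maz,Vuk,KKM,DN,Guz}]\label{small}
\leavevmode
\begin{enumerate}
\item A rational cyclic isogeny of $E$ has degree $m\le18$ with $m\neq14$, or $m\in\{21,25,37\}$. Over quadratic fields the only further degrees are $20,24,32,36$.
\item $Y_1(m)(\Q)$ is empty for $m\ge13$. There is no quadratic point on $Y_1(21)$, no point of degree $2$ or $4$ on $Y_1(32)$, and no quadratic point with rational $j$-invariant on $Y_1(18)$.
\end{enumerate}
\end{theorem}

\subsection*{Galois representations}
Let $G\le\GL_2(\widehat\Z)$ be the Galois image of $E$. Its index $I$ depends only on $j$. After a quadratic twist we assume $-1\in G$. Write $G_p$ for the $p$-adic image, $G(m)$ for the image mod $m$, and $N_s(m)$, $N_{ns}(m)$ for the normalizers of the split and non-split Cartan subgroups. A prime $p$ has \emph{type B} if $G(p)$ is reducible.

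\begin{theorem}[\cite{Maz,BPR,BD,FL,Zyw,GJN,DGJ,RZB,RSZB,SZ,BB,Gre}]\label{images}
\leavevmode
\begin{enumerate}
\item If $p$ is odd and $G(p)\ne\GL_2(\F_p)$, then $p$ has one of four types.
\begin{itemize}
\item Type B.
\item Type Ns: $p\le7$ and $G(p)\le N_s(p)$ is irreducible. The orbits on $E[p]\setminus0$ have size $4$ for $p=3$, and $8$ or $16$ for $p=5$. For $p=7$, $G(7)$ contains the scalars of order $3$, and it equals $N_s(7)$ unless $j=3^3\cdot5\cdot7^5/2^7$.
\item Type Nn: $G(p)=N_{ns}(p)$ and $p\ne13,17$.
\item Type S4: $G(p)$ is maximal with projective image $S_4$, and $p\in\{5,13\}$. For $p=13$ the orbits have sizes $72$ and $96$, $G_q=\GL_2(\Z_q)$ for $q\ne13$, and $v_\ell(j)=-13$ for $\ell=3$ or $5$.
\end{itemize}
For $p=3,5,7$ we have $G(p^2)\not\le N_s(p^2)$.
\item The level of $G_2$ divides $32$. If $2$ has type B and $j$ is a cube, the index of $G_2$ is at most $48$.
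\item The index of $G_3$ is at most $36$. If $G(3)=\GL_2(\F_3)$, then $G_3$ is $\GL_2(\Z_3)$ or Elkies' group, which has level $9$ and $G(9)\cong\GL_2(\F_3)\times C_3$ with $C_3$ scalar. If $3$ has type B, the index divides $36$, and the level divides $9$ except for one group of level $27$, which contains the scalars. In type B the index is $4$ unless an isogenous curve has a $9$-isogeny, or $j=(u+27)(u+3)^3/u$ with $u$ a cube.
\item If $p\ge5$ has type B, the index of $G_p$ is prime to $p$, unless $p=5$ and an isogenous curve has a $25$-isogeny. In that case it is not divisible by $25$.
\end{enumerate}
\end{theorem}

Recall that $j$ is a cube if and only if $G(3)\le N_{ns}(3)$, that $N_s(3)\le N_{ns}(3)$, and that $N_s(5)$ lies in the group of type S4. By Tate's uniformization, if $p\nmid\#G(p)$ and $v_\ell(j)<0$, then $p\mid v_\ell(j)$.

\begin{theorem}[{\cite{DM,Lem}, \cite[Theorem 6.2]{DR}, see \cite[\S2]{MR}; \cite{ST}}]\label{lemos}
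If a prime $p\geq5$ has type Nn, then no other prime has type B or Ns. If $11$ has type Nn, then $j\notin\Z$.
\end{theorem}

\begin{lemma}\label{val}
\leavevmode
\begin{enumerate}
\item If $G(4)\le N_{ns}(4)$ and $v_\ell(j)<0$, then $v_\ell(j)\equiv v_\ell(4)\pmod 4$.
\item If $G(8)\le N_{ns}(8)$, then $v_2(j)\ge15$.
\item If $G(9)\le N_{ns}(9)$, then $v_3(j-1728)\ge6$.
\item If $G_3$ is Elkies' group, then $\Delta\not\sim1$, no prime has type B, and $5$ does not have type Ns or S4.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Bar,Elk}, in the four cases $j$ is a value at some $t\in\Q\cup\{\infty\}$ of
\begin{gather*}
-4t^3(t+8),\qquad -2^{17}(t+1)^3\big(8(t+1)^3+(t^2-2)^2\big)^3/(t^2-2)^8,\\
-27\big((t^3+3t^2-6t+4)(t^3+3t^2+3t+4)(5t^3-3t^2-3t+2)\big)^3/(t^3-3t+1)^9,\\
\frac{3^7(t^2-1)^3(t^6+3t^5+6t^4+t^3-3t^2+12t+16)^3(2t^3+3t^2-3t-5)}{(t^3-3t-1)^9}.
\end{gather*}
Parts (1) and (2) follow by taking valuations. In (3) we have $j^{1/3}-12=-27h(t)/(t^3-3t+1)^3$, where $h\in\Z[t]$ is monic of degree $9$ and $27\mid h(t)$ for $t\equiv-1\pmod 3$. So $v_3(j^{1/3}-12)\ge3$, which gives (3).

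In (4) the formula gives $v_3(j)\ge5$ and $3\nmid v_3(j)$, so $v_3(\Delta)$ is prime to $6$. Inertia at $3$ therefore acts on $E[2]$ through $S_3$, and on $E[p]$ for $p\ge5$ through a non-abelian subgroup of $\SL_2(\F_p)$ of order $12$. Such a group is irreducible. It does not embed in $\SL_2(\F_3)$, the determinant one part of the group of type S4 mod $5$.
\end{proof}

\subsection*{Maps to elliptic curves of rank zero}

\begin{theorem}[Mayle and Rouse {\cite[Theorem 1 and Table 1]{MR}}]\label{MR}
Let $M\in\{10,12,15,20,21,35,54\}$. If $X_{G(M)}$ maps onto an elliptic curve of rank $0$ over $\Q$, then $j$ appears below with a level dividing $M$.
\end{theorem}

\begin{center}\small
\begin{tabular}{c|l|c|l}
level&$j$&$I$&properties\\ \hline
7&$3^3\cdot5\cdot7^5/2^7$&224&surjective at $3$ and $5$\\
6, 12&five values&&adelic level $12$, no $2$-isogeny\\
12&$-276^3$, $(15/4)^3$&144, 96&no isogeny, surjective at $5$\\
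15&$432$, $-2^4\cdot3^2\cdot13^3$&160&$3$ is B, $5$ is S4, $\Delta\sim-1$\\
15&$(11/2)^3$, $-(1189/32)^3$&576&$3$ is Ns, $5$ is B\\
15, 21&isogeny of that degree&384, 768&\\
18&two values&36, 54&\\
20&$-5^2\cdot41^3/4$, $5\cdot59^3/2^{10}$&192&$5$ is B, $\Delta\sim-17$\\
20&two values $>1728$&120&$5$ is S4\\
20&three negative values&80, 240&no $5$-isogeny
\end{tabular}
\end{center}

The same source gives $I=480$, $576$, $2736$ for the curves with an isogeny of degree $11$, $17$, $37$, and $I=768$ for $j=351/4$.

Call a function $f$ on the cyclic subgroups $C\subset E$ of order $M$ \emph{new} if it sums to zero on each fibre of $C\mapsto pC$, for every prime $p\mid M$. The new functions form an irreducible representation of $\GL_2(\Z/M\Z)$. Put $x_C=(E/C,E[M]/C)\in X_0(M)$.

Consider the Tate curve with parameter $t^M$. If $C=\langle\zeta t\rangle$ with $\zeta\in\mu_M$, then $x_C$ is near the cusp $\infty$, with local parameter $\zeta t$. If $C\cap\mu_M=\mu_e$ with $e>1$, then $x_C$ is near another cusp, with local parameter a root of unity times $t^{\gcd(e^2,M)}$. Let $g$ be a normalized newform of weight $2$ and level dividing $M$, and let $f$ take integral values. Integrating from the nearby cusps, we get
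\begin{equation}\label{tate}
\sum_Cf(C)\int^{x_C}\omega_g=\hat f\,t+\sum_{i\ge2}\frac{b_i}{i}t^i,\qquad \hat f=\sum_{\zeta\in\mu_M}f(\langle\zeta t\rangle)\,\zeta,
\end{equation}
with $b_i$ integral over $\Z[1/M]$.

\begin{lemma}\label{rank0}
The hypothesis of Theorem \ref{MR} holds in each of the following cases.
\begin{enumerate}
\item $E$ gives a rational point on a modular curve of genus one that has level $10$ or $12$, or has level $15$ and is Borel at $3$, or has level $20$ and is Borel at $5$.
\item There is a nonzero $G$-invariant new function of level $15$, $21$, $27$, $35$ or $54$, or a nonzero new function of level $20$ on which Galois acts by the character $\chi_{-4}$ of $\Q(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the conductor divides $100$, $144$, $75$ or $80$, so the rank is $0$. In (2) we may take $f$ integer valued. Choose an elliptic quotient $A$ of $X_0(M)$ of conductor $15$, $21$, $27$, $35$ or $20$. Then $\sum f(C)x_C$ defines a map from $X_{G(M)}$ to $A$, or in the last case to its twist of conductor $80$. These curves have rank $0$. The functional $f\mapsto\hat f$ is nonzero on new functions, so by irreducibility $\hat f\ne0$ at some cusp. By \eqref{tate} the map is not constant.
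\end{proof}

We describe a modular curve by its index and its numbers of elliptic points of order $2$, elliptic points of order $3$, and cusps. The following fibre products have genus one:
\begin{equation}\label{genus1}
\begin{array}{ll}
X_0(2)\times X_{S_4}(5)\ \ (15,1,0,2),& X_0(3)\times X_{S_4}(5)\ \ (20,0,2,2),\\
X_0(3)\times X_{ns}^+(4)\ \ (16,0,1,2),& X_0(5)\times X_{ns}^+(4)\ \ (24,4,0,2),\\
X_s^+(3)\times X_{ns}^+(4)\ \ (24,4,0,2).
\end{array}
\end{equation}

\subsection*{The defect of a point}
For an element $x$ of a finite $G$-set $X$, define the \emph{defect} $\iota(x)=\#X/\#Gx\in\Q$, and put $\nu_q(x)=v_q(\iota(x))$. On a product $X\times Z$ we have $\iota(x,z)\mid\iota(x)\,\#Z$. We use this constantly.

Fix $P\in E$ of order $n\ge4$, with primary components $P_p$. We regard $P$ as an element of $\prod X_p$, where $X_p$ is the set of points of the same order as $P_p$. The point $(E,P)\in X_1(n)$ has degree $\delta(n)/\iota(P)$. We write $\nu_q$ for $\nu_q(P)$, and we call $P$ \emph{admissible} if $\iota(P)$ divides an element of $\mathcal A(n)$. Sections 3--7 prove that every $P$ is admissible. Besides the table in (c), we use that each of the following numbers divides one of $c_{-3}(n)$, $c_{-4}(n)$ or, when $4\mid n$, $b_{-3}(n)$:
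\begin{equation}\label{slack}
\begin{gathered}
2,\qquad 3,\qquad 6\text{ if }2\mid n,\qquad 12\text{ if }3\mid n,\qquad 48\text{ if }21\mid n,\\
84\text{ if }65\mid n,\qquad 96\text{ if }84\mid n,\qquad 168\text{ if }156\mid n.
\end{gathered}
\end{equation}

\begin{lemma}\label{index}
$\iota(P_p)$ divides the index of $G_p$. Let $a=[\Q(P)\cap\Q^{ab}:\Q]$. Then $I=\iota(P)\,a\,b$ for an even integer $b$. This integer is divisible by $4$ if $\Delta\sim-1$, and by every prime $p\nmid\#G(p)$.
\end{lemma}

\begin{proof}
Let $B$ and $G_P$ be the stabilizers of $P$ in $\GL_2(\widehat\Z)$ and $G$. Then $I=\iota(P)[B:G_P]$, and similarly at $p$. Taking determinants gives $[B:G_P]=ab$ with $b=[B\cap\SL_2:G_P\cap\SL_2]$. The group $B$ contains a transvection, which has order $p$ mod $p$ and acts with order $4$ on $\Delta^{1/4}$. On the other hand $G\cap\SL_2$ fixes $\Q^{ab}$, which contains $\sqrt\Delta$, and contains $\Delta^{1/4}$ if $\Delta\sim-1$.
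\end{proof}

\section{Reduction to small Galois sets}

Suppose that an odd prime $r\mid n$ has type B, with stable line $C$. The multiple of $P$ of order $r$ gives a nonzero element $y_r$ of $C$ or of $E[r]/C$. So $\Q(P)$ contains the abelian field $\Q(y_r)$. Its degree is $2d_r$, where $d_r$ is the degree of the corresponding point of $X_1(r)$ on $E$ or $E/C$. The same holds for a product of such primes.

\begin{lemma}\label{special}
If $E$ has an isogeny of degree $m\in\{11,15,17,21,37\}$ with $m\mid n$, or if $j=351/4$ and $m=28$ divides $n$, then $\iota(P)$ divides the number $c$ listed under $m$. The point $P$ is also admissible for the five values of adelic level $12$, for the entries of level $15$ if $15\mid n$, and for the entries with $I=120$ if $5\mid n$.
\end{lemma}

\begin{proof}
For $m=11,15,17,21,28,37$ the number $a$ is divisible by $10,4,8,6,6,12$ respectively. This follows from the tables of \cite{GJN} and Theorem \ref{small}(2), and for $j=351/4$ from $v_{13}(j)=1$, which gives inertia of order divisible by $3$. Also $\Delta\sim-1$ for $m=11,28$. Lemma \ref{index} gives $\iota(P)\mid c$. In the same way $\iota(P)$ divides $4$, $48$, $12$ for the entries with $I=160$, $576$, $120$. If the adelic level is $12$, then $\iota(P)$ is the defect of a point of order $m=\gcd(n,12)$. It therefore divides $\deg(X_1(m)\to X(1))$, and $P$ is admissible.
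\end{proof}

\emph{From now on we exclude the cases of Lemma \ref{special}.}

\begin{lemma}\label{one}
At most one odd prime dividing $n$ has type B or Ns. If $5\mid n$ has type Ns or S4, then no prime $p\le3$ dividing $n$ has type B.
\end{lemma}

\begin{proof}
A prime of type B or Ns carries a nonzero invariant new function. For two such primes among $3,5,7$, apply Lemma \ref{rank0}(2) to the product of the functions. If one of the two primes is $13$, use Theorem \ref{small}(1). The second claim follows from \eqref{genus1}.
\end{proof}

If $p\ge5$ and $v_p(j)\ge0$, put $e_p=3$ if $3\nmid v_p(j)$, $e_p=2$ if $v_p(j-1728)$ is odd, and $e_p=1$ otherwise. A \emph{class} in $X_p$ is a fibre of the map $X_p\to E[p]$.

\begin{lemma}\label{ss}
Suppose that $p=2$ and $G(8)\le N_{ns}(8)$, or that $p=3$ and $G(9)\le N_{ns}(9)$, or that $p\ge5$, $p\nmid\#G(p)$ and $E$ is potentially supersingular at $p$. Then the orbits on $X_p$ of the subgroup of $G$ fixing all prime-to-$p$ torsion are unions of classes. For $p\ge5$ their sizes are multiples of $\#X_p/e_p$. Moreover, $p\equiv2\ (3)$ and $v_p(j)\ge4$ if $e_p=3$, while $p\equiv3\ (4)$ and $v_p(j-1728)\ge3$ if $e_p=2$.
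\end{lemma}

\begin{proof}
We claim that over a tame extension $L/\Q_p^{nr}$ a quadratic twist of $E$ has good reduction, with Hasse invariant divisible by $p$.

For $p=2$, Lemma \ref{val} and Hensel's lemma give $s\in2^6\Z_2$ with $s(s-24)^3=j(s-27)$, and we take $y^2+s^{1/3}xy+y=x^3$. For $p=3$ we take $y^2=x^3+x+b$ with $b^2=4(1728-j)/(27j)\in\Z_3$. For $p\ge5$ take $L$ of degree $e_p$, and let $\mu\in\frac1{e_p}\Z$ be the valuation of the Hasse invariant. If $\mu<1$, then $\mu\le2/3$. The Newton polygon of $[p]$ then gives $p$-torsion points of valuation $\mu/(p^2-p)$ in the formal group, which forces $p\mid\#G(p)$. So $\mu\ge1$. The Hasse invariant has simple zeros, so $v_p(j)/3\geq1$ if $e_p=3$, and $v_p(j-1728)/2\ge1$ if $e_p=2$. The congruences express that $j=0$ or $1728$ is supersingular.

Up to sign, the Galois group of $L$ fixes the prime-to-$p$ torsion. By the Newton polygon, every point of $X_p$ has valuation $1/\#X_p$ in the formal group, and $L(E[p])/L$ is tame. This gives the assertions about orbits.
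\end{proof}

\begin{lemma}\label{classes}
If $p$ has type Ns, Nn or S4, the kernel of $G_p\to G(p)$ is transitive on each class.
\end{lemma}

\begin{proof}
Let $\mathfrak g\subset M_2(\F_p)$ be the kernel of $G(p^2)\to G(p)$. By taking $p$-th powers, it suffices to show that $\mathfrak gv=\F_p^2$ for all $v\neq0$. Averaging an element of nonzero trace shows that $\mathfrak g$ contains the scalars. If $\mathfrak gv\ne\F_p^2$, all conjugates of $v$ are eigenvectors of $\mathfrak g$. Hence $\mathfrak g$ is a split Cartan algebra or is scalar. In the first case $G(p^2)\le N_s(p^2)$ by Schur--Zassenhaus, contrary to Theorem \ref{images}. The second case is excluded for $p=3$ by the index. For $p\ge5$ it is excluded by Lemma \ref{ss} if $E$ is potentially supersingular. Otherwise inertia is triangular, and the ratio of its diagonal characters mod $p^2$ has order divisible by $p$, so again $\mathfrak g$ is not scalar.
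\end{proof}

Let $G$ act on $X_p\times Z$, and let $H$ be the image in $G_p$ of the kernel of the action on $Z$. We may replace $X_p$ by any quotient $G$-set whose fibres have equal size and lie in $H$-orbits, without changing $\iota$. By Goursat's lemma:
\begin{quote}
$(*)$ $H$ contains every normal subgroup of $G_p$ none of whose $G$-simple quotients is a chief factor of the image of $G$ on $Z$.
\end{quote}
A \emph{quadratic factor} is a $G$-set with two elements. A \emph{cubic factor} is a transitive $G$-set with three elements, and its \emph{resolvent} is the field cut out by its sign character.

\begin{lemma}\label{red}
For $p\mid n$ not of type B, one can replace $X_p$ by the following set $Y_p$ without changing $\iota(P)$.
\begin{enumerate}
\item If $p$ is odd and $G_p=\GL_2(\Z_p)$: a point.
\item If $p\ge5$ has type Nn: a point; or $\F_{p^2}^\times/(\F_{p^2}^\times)^{e_p}$, with $E$ potentially supersingular at $p$; or, if $p=7$ and $e_7=3$, a quadratic factor times the cubic factor of $\Q(\zeta_7)^+$.
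\item If $p\geq5$ has type Ns, or $p=13$ has type S4, or $p=3$ has type Nn: the set $E[p]\setminus0$.
\item If $p=2$: the cubic factor $T=E[2]\setminus0$, or $T\times W$. The set $W$ occurs only if $4\mid n$ and $G(4)\le N_{ns}(4)$. It has four elements, $-1$ acts freely on it, and $W/\pm1$ has field $\Q(\sqrt{-\Delta})$. If $\Delta\not\sim-1$, then $G$ acts on $W$ through the dihedral group $D_4$ of order $8$, whose subgroup $C_4$ cuts out $\Q(i)$. Otherwise the action is abelian.
\item For Elkies' group: a point or, if $9\mid n$, a cubic factor with resolvent $\Q(\sqrt{-3})$. If $p=5$ has type S4: a cubic factor with resolvent $\Q(\sqrt5)$.
\end{enumerate}
If $3$ has type Ns we keep $X_3$.
\end{lemma}

\begin{proof}
We make the replacements in the following order.

\emph{Primes $p\ge5$.} If $G_p$ is surjective, then $H\supset\SL_2(\Z_p)$ by $(*)$. Let $p$ have type Nn. If $E$ is potentially supersingular, use Lemma \ref{ss}. If not, inertia fixes a line in $E[p]$, so the ratio of its two characters has order at most $2$. This ratio is the cyclotomic character times a character of order $e_p$ (of order $1$ if $v_p(j)<0$). Hence $p=7$ and $e_7=3$. Then $H$ contains an element with eigenvalues $1,-1$ mod $7$, whose normal closure contains the elements of norm one in $\F_{49}^\times$.

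Now a remaining prime $p\geq5$ does not divide the order of the group acting on the other factors. So $(*)$ and Lemma \ref{classes} reduce $X_p$ to $E[p]\setminus0$, and in the case $e_7=3$ above to $\F_7^\times$.

\emph{The prime $2$, and the prime $3$ of type Nn.} By Lemma \ref{ss} we may assume $G(8)\not\le N_{ns}(8)$, respectively $G(9)\not\le N_{ns}(9)$. Take $\gamma\in G_p$ of order $3$, respectively $4$, that lies in the non-split Cartan subgroup mod $p$. Put $\cO=\Z_p[\gamma]$ and write $M_2(\Z_p)=\cO\oplus\cO\sigma$, with $\sigma$ the conjugation of $\cO$. Let $R=[\ker(G_p\to G(p)),\gamma]$. By coprime action, $R$ is normal, $[R,\gamma]=R$, and $G_p$ is the product of $R$ and the normalizer of $\langle\gamma\rangle$.

Let $k$ be maximal with $R\equiv1\bmod p^k$. Then $G(p^k)\le N_{ns}(p^k)$, so $k\le2$ for $p=2$ and $k=1$ for $p=3$. Taking $p$-th powers shows that the leading terms of $R$ at each level $p^i$, $i\geq k$, contain $\cO\sigma/p$. So the orbits of $R$ on primitive vectors are the cosets mod $p^k$.

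For $p=3$ the simple quotients of $R$ have order $9$, and $(*)$ gives $R\subset H$. For $p=2$ they are isomorphic to $E[2]$. If $R\subset H$, we get (4) from $(\cO/4)^\times=\mu_3\times W$ with $W=(1+2\cO)/4\cO$.

Suppose that $R\not\subset H$. Then $E[2]$ is the chief factor $V_4$ of a projective image $S_4$ at a prime $q\in\{3,5,13\}$ dividing $n$. These three factors are not isomorphic, because their sign characters differ. So this $S_4$-field lies in $\Q(E[2^\infty])$, and $\Delta\sim-3$, $5$ or $13$. The last case contradicts $v_\ell(j)=-13$. If $k=1$, the layers $\cO\sigma/2$ of $R$ beyond the first are generated by squares, so the $S_4$-field is that of the quotient $S_4$ of $\GL_2(\Z/4\Z)$. If $k=2$, the image of $G$ in that quotient is $S_3$.

For $q=3$ we obtain a modular curve of level $12$ whose geometric group in $S_4\times A_4$ is the graph of a map $A_4\to S_4$ with image $A_4$ or $C_3$. Both curves have invariants $(24,0,3,2)$ and genus one. By Theorem \ref{MR}, $j$ is a cube, so $G(3)$ is not surjective, a contradiction.

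For $q=5$, the new functions of level $4$, twisted by $\chi_{-4}$, form the rotation representation of $S_4$. The new functions of level $5$ are the sum of the rotation representation and the two-dimensional one. For both values of $k$ these have a common constituent, so Lemma \ref{rank0}(2) applies at level $20$. Since $\Delta>0$ we get $I=120$, which was excluded.

\emph{The remaining cases.} The factor $V_4$ at $3$ or $5$ now occurs nowhere else. By $(*)$, $H$ contains the normal closure of the quaternion group $Q_8\subset G_p\cap\SL_2$. This closure is transitive if $G_3=\GL_2(\Z_3)$, and it has three orbits if $p=5$. For Elkies' group it contains the kernel of reduction mod $9$ in $\SL_2(\Z_3)$. In that case inertia at $3$ acts on the prime-to-$3$ torsion through a group with abelianization $C_4$. So $\det H\supset1+3\Z_3$, and $H$ mod $9$ contains $Q_8\times C_3$, which has three orbits.
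\end{proof}

\begin{lemma}\label{quad}
Suppose that a Sylow $2$-subgroup $Q$ of $G$ acts through an abelian group on all factors other than $W$ and, if $3$ has type Nn, $Y_3$. Then such a $Y_3$ can be replaced by a transitive quadratic factor. Also $W$ can be replaced by $W/\pm1$ if $\Delta\not\sim-1$, or if $-1$ then acts trivially on all other factors.
\end{lemma}

\begin{proof}
The group $N_{ns}(3)$ is semidihedral, and its commutator subgroup $C_4$ has two orbits on $Y_3$. The commutator subgroup of $D_4$ is $\pm1$. So it suffices to show that $[Q,Q]$ maps onto $C_4\times\{\pm1\}$ when both groups occur. If it does not, the two commutator pairings with values in $C_2$ agree. Then so do the biquadratic fields cut out by their radicals. This field contains $\sqrt{-3}$, $i$ and $\sqrt\Delta$. As $\Delta<0$, we get $\Delta\sim-3$. Writing $j=-(12x)^3$ gives a rational point on $y^2=x^3+1$, so $j=-24^3$. This is one of the excluded values of adelic level $12$.
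\end{proof}

If $13\mid n$ has type S4, then only $Y_{13}$ and $T$ remain, so $\iota(P)\mid21$ and $P$ is admissible. We exclude this case too. By Lemma \ref{red} and Theorem \ref{images}(4) we now have $\nu_q\le0$ for $q\ge5$, with two exceptions. We have $\nu_7\le1$ if $13\mid n$ has type B, and $\nu_5\le1$ if $25\mid n$ and an isogenous curve has a $25$-isogeny. It remains to bound $\nu_2$ and $\nu_3$.

\begin{lemma}\label{three}
If $3$ has type B, then $\nu_3(P_3)\le2$. If equality holds, the multiple of $P$ of order $9$ gives a point of degree at most $2$ on $X_1(9)$.
\end{lemma}

\begin{proof}
The bound follows from the index. The Sylow $3$-subgroup has index $2$ in $G_3/\pm1$, so an orbit of size prime to $3$ has size at most $2$. This proves the claim if the level divides $9$ or $27\nmid n$. Otherwise $G_3$ has level $27$ and contains the scalars. Equality would then give a $27$-isogeny over a quadratic field.
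\end{proof}

\section{Curves with a $2$-isogeny}

In this section $n$ is even and $2$ has type B. Write $E:y^2=x(x^2+Ax+B)$. Then $j=(h+16)^3/h$ with $B\sim h+64$ and $B\Delta\sim h$. Take a basis of the Tate module whose first vector $e_1$ lies above $(0,0)$. Then $\sqrt\Delta$ and $\sqrt B$ correspond to the characters $b$ and $c/2$ mod $2$ of $\mat abcd\in G_2$. Put $U=\mat1101$, $L=\mat1021$ and $D=\mat100{-1}$.

If $(0,0)$ is not a multiple of $P$, lift $P$ through the dual of $E\to E/\langle(0,0)\rangle$ to a point $P'$ of order $2n$. Then $[\Q(P'):\Q(P)]\le2$, so $\iota(P)\mid\iota(P')$, and $nP'$ is rational. We call this \emph{lifting}.

\begin{lemma}\label{squares}
\leavevmode
\begin{enumerate}
\item If $3$ has type B, then $B\Delta\not\sim\pm1$.
\item The numbers $-1,B,\Delta$ are independent modulo squares if $5$ has type B, or $3$ has type Ns, or $3$ has type B and the index of $G_3$ is not $4$.
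\item If $5$ has type B, then $j$ is not a cube.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the conditions $B,\Delta,B\Delta\sim\pm1$ defines a double cover of $X_0(2)$, branched at two of its three cusps and elliptic points. Its pullback to $X_0(10)$ or $X_0(2)\times X_s^+(3)$ has four branch points. The same holds on $X_0(6)$ for $B\Delta$. By Lemma \ref{rank0}(1) these curves of genus one have no non-cuspidal non-CM rational points, since a $10$-isogeny forces $9\mid I$. If an isogenous curve has a $9$-isogeny and $B$ or $\Delta$ is $\sim\pm1$, we get a non-cuspidal point of $X_0(36)(\Q(i))$. But this group has rank $0$ and consists of six cusps.

It remains to exclude two cubes. On $X_0(6)$ the parameter in Theorem \ref{images}(3) is $u=t(t+9)^2/(t+8)$. On $X_0(10)$ we have $h=t(t+4)^5/(t+5)$. If this number is a cube, then $(t+a)(t+a+1)=tw^3$ with $w\in\Q^\times$ and $a=8$ or $4$. So $w^6-(4a+2)w^3+1$ is a square. If $w=-1$, then $a=8$ and $j\in\{0,54000\}$, which is CM. Otherwise $X=w/(w+1)^2$ gives a rational point on
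\[V^2=(3X-1)^2-4(a+1)X^3.\]
These curves have conductors $54$ and $90$, and have $3$ and $6$ rational points. All affine ones have $X\in\{0,-1,1/5\}$, and none of these comes from $w\in\Q^\times$.
\end{proof}

\begin{lemma}\label{twoadic}
Suppose that $4\mid n$ and that $(0,0)$ is a multiple of $P$.
\begin{enumerate}
\item If $-1,B,\Delta$ are independent modulo squares, then $\iota(P_2)=3$, and $\nu_2(P_2+P_r)\le2$ for $r\in\{3,5\}$ of type B.
\item If $3$ has type B, then $\iota(P_2)\mid6$.
\item If $3$ has type Nn, then $\nu_2(P_2+P_3)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_2=e_1\bmod 2^k$.

(1) By Burnside's basis theorem, $G(4)$ contains $U,L,D$. So $G_2'=[G_2,G_2]$ contains a lift of $U^2$ mod $4$, whose square is $U^4$ mod $8$. The commutator of lifts of $D$ and $L$ is $L^2$ mod $8$. These two elements and their conjugates by $U$ generate the kernel of $\SL_2(\Z/8\Z)\to\SL_2(\Z/4\Z)$. So $G_2'$ contains the whole kernel of reduction mod $4$ in $\SL_2(\Z_2)$. Also $[U,L]e_1\equiv-e_1\bmod4$. Thus the orbit $G_2'P_2$ consists of the $2\cdot4^{k-2}$ points congruent to $\pm e_1$ mod $4$. Since $B\not\sim1$, we get $\iota(P_2)=3$. Commutators fix $y_r$ and $-1$ does not. So the orbit of $(P_2,y_r)$ has size divisible by $2\cdot4^{k-1}$, which gives the bound.

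(2) By (1) and Lemma \ref{squares}(1), we may assume that $B$ or $\Delta$ is a square in $\Q(i)$. It suffices to work over $\Q(i)$. After lifting through another $2$-isogeny if necessary, $\langle e_1\rangle$ is stable mod $4$, and we have a point of $X_0(12)(\Q(i))$. The cusps of $X_0(12)$ are $t=0,-2,-3,-4,-6,\infty$. The characters $c/4$, $b$ and $b+c/4$ mod $2$ correspond to the square classes of
\[(t+2)(t+3)(t+6),\qquad t(t+2)(t+4)(t+6),\qquad t(t+3)(t+4).\]
Over $\Q(i)$ each of these double covers is isomorphic to $X_0(24)$. This curve has rank $0$ and eight points over $\Q(i)$, and in each cover they all lie above cusps. So $b$ and $c/4$ are independent.

Choose Galois elements $u,l$, up to sign, with $u\equiv U^{\pm1}\bmod4$, $l\equiv U^{2\beta}\bmod 4$, and $le_1=e_1+4w$, where $w\notin\langle e_1\rangle$ mod $2$. Then $l'=ulu^{-1}$ sends $e_1$ to $e_1+4Uw$ mod $8$, and $w,Uw$ is a basis mod $2$. For $i\ge1$, the $2^i$-th powers of $l$ and $l'$ move $e_1$ by $2^{i+2}U^\beta w$ and $2^{i+2}U^{\beta+1}w$ mod $2^{i+3}$. So the orbit of $e_1$ contains every vector congruent to $\pm e_1$ mod $4$.

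(3) We have $B\not\sim1$. Otherwise the $2$-isogenous curve would give a rational point on $y^2=x^3-1728$ other than $(12,0)$. So half of the orbit $O=GP_2$ lies in the set $X'$ of points $(x,y)$ with $x$ odd and $y\equiv2\bmod4$. The full stabilizer of $P_2$ in $\GL_2(\Z_2)$ is transitive on $X'$, and $\#X'=\#X_2/6$. Let $w$ be the index in it of the stabilizer in $G_2$. Then $\iota(P_2)\le3w$, and $\iota(P_2)w\le48$ by Theorem \ref{images}(2). Hence $\iota(P_2)\le12$, and equality implies that the stabilizer of $P_2$ in $G$ is transitive on $O\cap X'$.

If $\nu_2(P_2+P_3)\ge5$, then equality holds and this stabilizer fixes the multiple of $P$ of order $3$. We get an equivariant surjection $O\to E[3]\setminus0$ that sends half of $O$ into one orbit of a group of order $2$. This is impossible.
\end{proof}

\begin{theorem}
If $n$ is even and $2$ has type B, then $P$ is admissible.
\end{theorem}

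\begin{proof}
By Theorems \ref{small} and \ref{lemos} and Lemmas \ref{val}, \ref{one} and \ref{squares}(3), at most one odd prime survives Lemma \ref{red}. It is $5$ of type B, or $3$ of type B, Ns or Nn.

If none survives, then $\iota(P)$ is the defect of a point of order $m=\gcd(n,32)$, whose degree is a power of $2$. It divides $6$ for $m\le4$ and $24$ for $m=8$. It divides $48$ for $m\geq16$, by Theorem \ref{small}(2).

If $3$ has type B, then $\nu_3(P_3)\le1$ by Lemma \ref{three} and Theorem \ref{small}(2). Equality requires that $9\mid n$ and that the index is not $4$. If $3$ has type Ns or Nn, then $\iota(P_3)\mid2$ by Lemma \ref{classes}. If $5$ has type B, then $\iota(P_5)\mid12$, because there is no $50$-isogeny. For $4\nmid n$ the factor $X_2$ multiplies these bounds by $3$, and we are done.

For $4\mid n$ we lift and apply the two lemmas. If $5$ survives, or if $\nu_3(P_3)=1$, we get $\nu_2\le2$ and $\iota(P)\mid36$. In the other cases $12\mid n$, $\nu_3\le1$ and $\nu_2\le4$, so $\iota(P)\mid48$.
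\end{proof}

\emph{From now on, $n$ is odd or $2$ is not of type B.}

\section{Curves with an isogeny of odd degree}

\begin{theorem}
If $3\mid n$ has type B, then $P$ is admissible.
\end{theorem}

\begin{proof}
By Theorem \ref{lemos}, Lemma \ref{one} and \eqref{genus1}, only $X_3$ and possibly $T$ remain. So $\nu_2\le2$, and $\nu_3\le1$ if $9\nmid n$. By Lemma \ref{three} it suffices to exclude $\nu_3=3$.

Suppose $\nu_3=3$. By that lemma and the index, the Sylow $3$-subgroup $S$ of $G_3$ is the Sylow $3$-subgroup of the group of all matrices $\equiv\mat1*0*\bmod 9$. Let $S'\le S$ come from the stabilizer of the image of $P$ in $T$. Then $S'$ has index $3$ and contains the stabilizer of $P_3$ in $S$. Since $S$ is generated by this stabilizer and $\mat1091$, the group $S'$ is upper triangular mod $27$.

So the orbit of the subgroup of order $54$ of $\langle P\rangle$ is not a union of fibres of $C\mapsto3C$. Its indicator function has a nonzero new component of level $27$ or $54$. Theorem \ref{MR} gives $I\in\{36,54\}$. But $I$ is divisible by $4$ and by $27$.
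\end{proof}

\begin{theorem}
If a prime $r\in\{5,7,13\}$ dividing $n$ has type B, then $P$ is admissible.
\end{theorem}

\begin{proof}
Besides $X_r$, the possible factors are $T$, $W$, $Y_3$ of type Nn, and $Y_5$ of type S4. The orbit of $y_r$ has size $2d_r$ and abelian action. Comparing resolvents gives
\[\nu_3\le1-v_3(d_r)+\epsilon,\qquad\epsilon\in\{0,1\}.\]
Here $\epsilon=1$ only if $3\mid d_r$ and $\Delta\sim1$, or if $Y_5$ occurs and $\Delta\sim5$. Apply Lemma \ref{quad}, and note that $-1$ moves $y_r$ but fixes quadratic factors. This gives
\[\nu_2\le v_2(r^2-1)-1+\epsilon'.\]
Here $\epsilon'=2$ if $W$ occurs and $\Delta\sim-1$. Otherwise $\epsilon'=1$ if $W$ and $Y_3$ both occur, and $\epsilon'=0$ if they do not.

\smallskip\noindent\fbox{$r=5$}: Here $\epsilon=0$. If $W$ occurs, then by \eqref{genus1} $j$ is one of the two values with $I=192$. These are not cubes and have $\Delta\sim-17$. So $\epsilon'=0$, and $\iota(P)$ divides $12$, or $60$ if $25\mid n$.

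\smallskip\noindent\fbox{$(r,d_r)=(7,1),(13,2)$}: Replace $E$ by the $r$-isogenous curve if necessary. Then $j=F(t)/t$, where $F\in\Z[t]$ is monic of degree $r+1$ and
\[t=\frac{s^3-8s^2+5s+1}{s^2-s}\quad(r=7),\qquad t=\frac{s^3-4s^2+s+1}{s^2-s}\quad(r=13)\]
for some $s=a/b$ in lowest terms \cite{Zyw}. Hence $v_\ell(j)=-r\,v_\ell(ab(a-b))$ for every $\ell\mid ab(a-b)$. If $Y_3$ or $Y_5$ occurred, we would get a solution of Fermat's equation of exponent $3$ or $5$. If $W$ occurred, Lemma \ref{val}(1) would give a solution of $x^4\pm y^4=4z^4$ with $xyz\ne0$, which Fermat showed to be impossible. So only $T$ can occur, and $\iota(P)$ divides $(r^2-1)/(2d_r)$, which is $24$ or $42$.

\smallskip\noindent\fbox{$r=7$, $d_7=3$}: If $\epsilon'=0$, then $\iota(P)\mid24$. If $\epsilon'=1$, then $21\mid n$ and $\iota(P)\mid48$. If $\epsilon'=2$, then $28\mid n$, $\epsilon=0$ and $\iota(P)\mid32$.

\smallskip\noindent\fbox{$r=13$, $3\mid d_{13}$}: On $X_0(13)$ we have $\Delta\sim t(t^2+6t+13)$. The curves $\pm y^2=t(t^2+6t+13)$, of conductors $52$ and $208$, have two rational points each. So $\Delta\not\sim\pm1$. Hence $\iota(P)$ divides $28$, or $84$ with $65\mid n$, or $168$ with $156\mid n$. Now use \eqref{slack}.
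\end{proof}

\section{Curves with a split Cartan prime}

\begin{theorem}
If a prime $p\mid n$ has type Ns, then $P$ is admissible.
\end{theorem}

\begin{proof}
Let $P'=P-P_p$. Its possible factors are $T$, $W$, $Y_3$ of type Nn, and at most one cubic factor from Lemma \ref{red}(5). By Lemma \ref{quad}, $\nu_2(P')\le1$, and $\nu_2(P')\le0$ if $W$ does not occur. Also $\nu_3(P')\le1$, and $\nu_3(P')\le0$ if $\Delta\sim1$.

\smallskip\noindent\fbox{$p=3$}: We have $\iota(P_3)\mid2$. Without $W$, it follows that $\iota(P)\mid6$, or that $\iota(P)\mid18$ and $10\mid n$. With $W$, the prime $5$ is surjective by \eqref{genus1} and Theorem \ref{MR}. Then $12\mid n$ and $\iota(P)\mid24$.

\smallskip\noindent\fbox{$p=5$}: The only possible cubic factor is $T$, so $\nu_3\le1$. If $3\mid n$, then $\nu_2\le\nu_2(P')+3\le4$ and $\iota(P)\mid48$. Otherwise $\nu_2\le\nu_2(P_5)+2\le2$ and $\iota(P)\mid12$.

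\smallskip\noindent\fbox{$p=7$}: If $\Delta\sim1$, then $\nu_3\le\nu_3(P')+1\le1$. Otherwise, by $(*)$, the scalars of order $3$ act freely on $Y_7$ and trivially on the other factors, so $\nu_3\le\nu_3(P')\le1$.

If $3\mid n$, then $\nu_2\le\nu_2(P')+4$. So $\iota(P)\mid48$, or $\iota(P)\mid96$ and $84\mid n$. Let $3\nmid n$. We claim that $\nu_2\le3$, so that $\iota(P)\mid24$. This is clear without $W$. With $W$, Lemma \ref{val}(1) shows that $G(7)=N_s(7)$. Its Sylow $2$-subgroup is a $D_4$ that acts faithfully on each of its orbits in $Y_7$, and whose subgroup $C_4$ cuts out $\Q(\sqrt{-7})$. If $\nu_2\geq4$, a Sylow $2$-subgroup of $G$ has an orbit of size $4$ in $W\times Y_7$. Since $-1$ acts freely on $W$, this orbit is the graph of an isomorphism. Then $\Q(i)=\Q(\sqrt{-7})$, which is absurd.
\end{proof}

\section{Non-split Cartan primes}

In this section no prime dividing $n$ has type B or Ns. By Lemmas \ref{red} and \ref{quad} we are left with a product of quadratic and cubic factors.

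A \emph{quadratic relation} is a set of quadratic factors whose characters have trivial product. These form an $\F_2$-space $\cC_2$. A Sylow $3$-subgroup of $G$ acts on the product of the cubic factors through a subgroup of $\prod\Z/3\Z$. A \emph{cubic relation} is a character of $\prod\Z/3\Z$ that is trivial on this subgroup. These form an $\F_3$-space $\cC_3$. We have
\[\nu_2\le\dim\cC_2,\qquad\nu_3=\dim\cC_3.\]
A nonzero cubic relation involves at least two factors. Decomposing under conjugation by $G$ shows that $\cC_3$ is spanned by \emph{pure} relations, meaning those whose factors all have the same resolvent.

Let $\cC_2'\subset\cC_2$ consist of the relations among the factors at $2$ and at primes $p\ge11$. Let $\cC_3'\subset\cC_3$ consist of the relations among $T$ and the factors $\F_{p^2}^\times/(\F_{p^2}^\times)^3$ at potentially supersingular primes. For $p$ of type Nn, let $K_p$ be the imaginary quadratic field cut out by the Cartan subgroup. It is the resolvent of $Y_p$ when $Y_p$ is such a cubic factor.

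\begin{lemma}\label{short}
A nonzero relation in $\cC_3'$ involves a prime $p\ge11$. A nonzero relation in $\cC_2'$ that does not involve $2$ involves at least three primes. If the factor at $2$ alone is a relation, then $\dim\cC_2'=1$.
\end{lemma}

\begin{proof}
A cubic relation between $2$ and $5$ gives a point on a modular curve of level $10$ whose geometric group is a diagonal $S_3$ in $S_3\times A_5$. This curve has invariants $(60,4,3,6)$ and genus one, which contradicts Theorem \ref{MR}. If $\Delta\sim-1$, no prime has $e_p=2$, which gives the last claim.

The character of a quadratic factor $Y_p$ is the product of those of $\Q(\sqrt{-p})$ and $K_p$. Inertia at $p$ is cyclic mod $p$, of projective order greater than $2$. So $K_p$ is unramified at $p$, and $Y_p$ is ramified at $p$. Thus $\{p\}$ is not a relation, and if $\{p,q\}$ is one, then $K_p$ is ramified at $q$.

In that case inertia at $q$ acts on $E[p]$ by an element $s$ of order $4$ outside the Cartan subgroup, and a Frobenius element $\phi$ satisfies $\phi s\phi^{-1}=s^q=-s$. One of $\phi$ and $s\phi$ lies in the Cartan subgroup and has trace zero. Its determinant $q$ is then a square mod $p$, because $p\equiv3\bmod4$. By symmetry $p$ is a square mod $q$. This contradicts quadratic reciprocity.
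\end{proof}

We attach to relations $G$-invariant new functions $f$ of a level $M$. For a relation in $\cC_2'$, let $M$ be the product of the primes involved, with $4$ in place of $2$. Let $f=\prod f_p$, where $f_p=\pm1$ is pulled back from the quadratic factor. For a pure relation in $\cC_3'$, let $M$ be the product of the primes involved. The relation gives a function $\Phi=\prod\chi_p$ with values in $\mu_3$, invariant over the resolvent, and we put $f=\Phi+\overline\Phi\in\{2,-1\}$.

To normalize, write $E(\mathbb C)\cong\mathbb C/\Lambda$, where $\Lambda=\Z+\Z\tau$ and $\tau$ is in the standard fundamental domain. Whenever a prime $p\geq11$ is involved, $j$ is not in $[0,1728]$ provided that it is integral, by Lemmas \ref{ss} and \ref{short}. In the applications below $|j|$ is large, so $e^{2\pi i\tau}$ is real and $\langle1/M\rangle$ is stable under complex conjugation. We always normalize $f_p$ and $\chi_p$ to be $1$ on a subgroup stable under complex conjugation, and we take $\langle1/M\rangle$ when $j\notin[0,1728]$.

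\begin{lemma}\label{wald}
Let $p,q\equiv2\pmod3$ be distinct odd primes and $\lambda=(\frac{\cdot}{q})$. There is a newform $g$ of weight $2$, trivial character and level $p$ or $pq$ such that the twist of $A_g$ by $\lambda$ has rank $0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the definite quaternion algebra of discriminant $p$, and let $\mathcal R\supset\Z[\zeta_3]$ be a maximal order. Then $\mathcal R^\times=\mu_6$. The group $\widehat{\mathcal R}^\times$ acts on $\mathbb P^1(\F_q)=\F_{q^2}^\times/\F_q^\times$. Define $\phi(bk)=\lambda(N(k\cdot1))$ for $b\in\mathcal B^\times$ and $k\in\widehat{\mathcal R}^\times$, and put $\phi=0$ elsewhere on $\widehat{\mathcal B}^\times$. This is well defined because $\mu_6$ has norm $1$, and it is a form of Eichler level $q$.

The field $\Q(\zeta_3)$ has class number one, and $\phi=\lambda\circ N$ on its ideles. So $\phi$ has a nonzero toric period against $\lambda\circ N$. The same holds for some eigenform, which cannot be constant. Let $g$ be its Jacquet--Langlands transfer. By Waldspurger's theorem \cite{Wal}, the nonvanishing of the period implies $L(g\otimes\lambda,1)L(g\otimes\lambda\chi_{-3},1)\ne0$. The rank is then $0$ by Kolyvagin--Logachev \cite{KL}.
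\end{proof}

\begin{lemma}\label{integral}
Let $f$ of level $M$ come from a relation involving a prime $p\ge11$. If some prime $r$ of type Nn exceeds all prime factors of $M$, then $j\in\Z$.
\end{lemma}

\begin{proof}
Suppose $v_\ell(j)<0$, and extend $v=v_\ell$ to $\overline\Q$. The proof of Lemma \ref{red} shows that $\ell$ is not a prime $\geq5$ of type Nn. Frobenius at $\ell$ has eigenvalues $\pm(1,\ell)$, so $\ell\equiv\pm1$ modulo each such prime. If $M'$ is the odd part of $M$, it follows that
\begin{equation}\label{ell}
24M'r\mid\ell^2-1.
\end{equation}
Also $Mr\mid v(j)$. For the even part of $M$, use Lemma \ref{val}(1) in the quadratic case, and in the cubic case use that $\Q(\sqrt\Delta)=K_p$ is unramified at $\ell$. So the Tate parameter is $t^M$ with $v(t)\ge r$.

By \cite{Maz} there is a newform $g$ of level $p$ with $A_g(\Q)$ finite. The divisor $\sum f(C)x_C$ is rational, and differences of cusps are torsion. So the $\ell$-adic integral \eqref{tate} vanishes, and
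\begin{equation}\label{big}
v(\hat f)\ge v(t)\ge r.
\end{equation}
We contradict this using the inequality $\ell^{v(x)}\le|N(x)|$ for a nonzero algebraic integer $x$.

\emph{Quadratic case.} By the Chinese remainder theorem $\hat f=\prod S_q$. Here $S_2=2(\pm1\pm i)$. For odd $q$, $S_q=\sum_{\xi\in\mu_q}\pm\xi$, where the signs add up to $\pm1$. So $S_q\ne0$. By Parseval, the mean of $|S_q|^2$ over its conjugates is $q+1$. Hence $|N(S_q)|\le(q+1)^{(q-1)/2}\le q^{r/2}$. Now \eqref{big} gives $\ell^2\le M'$, contrary to \eqref{ell}.

\emph{Cubic case.} Let $q\mid M'$. Identify $E[q]$ with $\F_{q^2}$ so that $\mu_q$ becomes $\F_q$, and choose $\theta\neq0$ with $\theta^q=-\theta$. For a nontrivial character $\chi$ of $\F_{q^2}^\times/\F_q^\times$ with $\chi^6=1$, the local factor of \eqref{tate} is a root of unity times
\[S(\chi)=\sum_{k\in\F_q}\chi(k+\theta)\xi^k,\]
where $\xi$ is a primitive $q$-th root of unity. The substitution $k\mapsto-k$ shows that $S(\chi)$ is real. As before, its norm from $\Q(\zeta_{3q})^+$ is at most $q^{r/2}$.

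Modulo a prime $\mathfrak q\mid q$, write $\chi(z)\equiv(z/z^q)^a$ with $1\le a\le q$. Put $u=(k+\theta)/(k-\theta)$, which runs over $\mu_{q+1}\setminus1$. Then $\sum k\chi(k+\theta)\equiv\theta\sum\frac{u+1}{u-1}u^a\equiv\theta(1-2a)$. Therefore
\begin{equation}\label{stick}
S(\chi)\equiv-1+\theta(1-2a)(\xi-1)\pmod{\mathfrak q^2}.
\end{equation}
In particular $S(\chi)\ne0$. Replacing $\chi$ by $\bar\chi$ changes the sign of $1-2a$. The local factor at $2$, if there is one, is a root of unity times $\sqrt{-3}$.

Suppose first that $M'=p$. Then $\hat f$ is an $\ell$-adic unit times $S(\chi)+\zeta S(\bar\chi)$ with $\zeta\in\mu_6$. This number is nonzero by \eqref{stick}. Its norm is at most $(4p+4)^{p-1}$, which is less than $\ell^r$ by \eqref{ell}. This contradicts \eqref{big}.

Otherwise let $q\ne p$ divide $M'$. Let $\eta$ be the quadratic character of $\F_{q^2}^\times/\F_q^\times$, and put $\varepsilon=(\frac{-1}q)$. Galois acts on the new function $f^*=\eta\cdot(\Phi+\varepsilon\overline\Phi)$ by the character $\lambda$. By Lemma \ref{wald}, the proof of \eqref{big} also gives $v(\hat f^*)\ge r$. Let $R,R'$ be the products of the other local factors of $\Phi,\overline\Phi$, including the roots of unity. Then
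\[\hat f=R\,S(\chi)+R'S(\bar\chi),\qquad\hat f^*=R\,S(\eta\chi)+\varepsilon R'S(\eta\bar\chi).\]
So $v(Rx)\ge r$, where $x=\varepsilon S(\chi)S(\eta\bar\chi)-S(\bar\chi)S(\eta\chi)$.

By \eqref{stick}, $x\equiv-2\bmod\mathfrak q$ if $\varepsilon=-1$. If $\varepsilon=1$, then $x\equiv4\theta(a-a')(\xi-1)\not\equiv0\bmod\mathfrak q^2$, where $a'$ is the exponent of $\eta\chi$. So $x$ is real and nonzero. By Cauchy--Schwarz its conjugates have mean absolute value at most $2q+2$. Hence $\ell^r\le(M'/q)^{r/2}(2q+2)^{r}$. This gives $\ell^2\le6M'q$, contrary to \eqref{ell}.
\end{proof}

Let $y=\operatorname{Im}\tau$. For a new function $f$ of level $M$ and $\omega\in\Lambda$, put $F_f(\omega)=f(\langle\omega/M\rangle)$ if $\omega/M$ has order $M$, and $F_f(\omega)=0$ otherwise. Let $\|f\|=\max|f|$.

\begin{lemma}\label{height}
Suppose that $j\in\Z$ and $y\ge1$. Let $f_i$ be integer-valued $G$-invariant new functions whose levels $M_i$ are not prime powers. Suppose that $F=\sum F_{f_i}\ge-1$. Then for every $N>0$,
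\[\frac{2y}\pi\sum_{k\ge1}\frac{F(k)}{k^2}e^{-\pi k^2/(Ny)}\le\log^+\frac Ny+0.03+\frac\pi{3y}+\sum_i\|f_i\|\Big(\frac{M_i}N+4\sqrt{\frac yN}\Big).\]
\end{lemma}

\begin{proof}
Fix $f=f_i$ and $M=M_i$. Let $L_C=\{\omega\in\Lambda:\omega/M\in C\}$. The number $u=\prod\Delta(L_C)^{f(C)}$ is rational. Let $p\mid M$. Since $j$ is integral, the ratio of the discriminants of $E/C$ and $E/pC$ is a unit away from $p$. Since $f$ is new, so is $u$. There are two choices of $p$, so $u=\pm1$.

As $f$ is new, we also have
\[\Theta(t):=\sum_{\omega\in\Lambda}F_f(\omega)e^{-\pi t|\omega|^2/y}=\sum_Cf(C)\sum_{\omega\in L_C}e^{-\pi t|\omega|^2/y}.\]
By Kronecker's first limit formula, $\int_0^\infty\Theta\,dt$ is a multiple of $\log|u|$, so it is $0$. Poisson summation gives $\Theta(t)=\Theta(1/(M^2t))/(Mt)$. From $\sum_{k\in\Z}e^{-\pi s(k+\alpha)^2}\le1+s^{-1/2}$ we get $|\Theta(t)|\le\|f\|(1/t+2\sqrt{y/t})$. Hence
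\[\int_{1/N}^\infty\Theta\,dt=-\frac1M\int_{N/M^2}^\infty\Theta(t)\frac{dt}t\le\|f\|\Big(\frac MN+4\sqrt{\frac yN}\Big).\]

Now sum over $i$. The terms with $\omega\in\Z$ give the left side of the lemma. Put $\vartheta(s)=\sum_{m\ne0}e^{-\pi m^2s}$. Since $F\geq-1$, the other terms contribute at least
\[-\int_{1/N}^\infty\vartheta(ty)\big(1+\sqrt{y/t}\big)\,dt\ge-\frac\pi{3y}-\int_{y/N}^\infty\vartheta(s)\frac{ds}{\sqrt s}.\]
Finally, $\vartheta(s)\le s^{-1/2}$ and $\int_1^\infty\vartheta(s)\,ds<0.03$.
\end{proof}

\begin{lemma}\label{key}
We have $\dim\cC_2'\le1$ and $\dim\cC_3'\le1$. If $\gcd(n,10)=1$, one of the two spaces is zero.
\end{lemma}

\begin{proof}
Otherwise choose two independent relations that violate the claim, pure if they are cubic. Let $r$ be the largest prime they involve. If their supports meet, we can eliminate any given prime by a linear combination. So in all cases there is a nonzero relation, pure if cubic, that involves only primes less than $r$. By Lemmas \ref{short} and \ref{integral}, $j\in\Z$. By Theorems \ref{images} and \ref{lemos}, every prime $p\ge11$ involved is at least $19$. We use the standard bound $|j|\le e^{2\pi y}+2079$.

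Suppose first that a cubic relation is present. Let $N'$ be the product of the odd primes in the chosen cubic relations, and put $N=4N'$. At least two of these primes exceed $5$, so $N'\ge23\cdot29$. By Lemma \ref{ss}, $|j|\ge N'^4$. Hence $y>4.1$ and $\log^+(N/y)\le1.58y$. Take a pure relation in their span that omits $2$, with function $f$ of level $M\le N'$. Then $F(k)\ge0$ for all integers $k$, and $F(k)=2$ for $k\le18$ with $5\nmid k$. Lemma \ref{height} gives
\[1.94\,y\le1.58\,y+0.8+0.16\sqrt y,\]
which is false for $y>4.1$.

Now suppose that both relations are quadratic, and define $N'$ and $N=4N'$ in the same way. By Lemma \ref{short}, $N'\ge19\cdot23\cdot31$. By Lemma \ref{ss}, $|j-1728|\ge N'^3$. Hence $y>4.5$ and $\log^+(N/y)\le2.1y$. The three nonzero relations in the span have levels $AB$, $AC$, $BC$ with $ABC\mid N$, and none of these is a prime power. So $\sum M_i/N\le1+\frac14+\frac1{19}$. The sum $F$ has the form $F_AF_B+F_AF_C+F_BF_C$, where $F_A,F_B,F_C$ take values in $\{0,\pm1\}$. Thus $F\ge-1$, and $F(k)\geq0$ for all integers $k$. For $k\le18$ we have $F(k)=3$ if $k$ is odd, and $F(k)\ge1$ if $k$ is even. Lemma \ref{height} gives
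\[2.54\,y\le2.1\,y+1.6+0.06\sqrt y,\]
which is false for $y>4.5$.
\end{proof}

\begin{theorem}
If no prime dividing $n$ has type B or Ns, then $P$ is admissible.
\end{theorem}

\begin{proof}
By Lemma \ref{key}, $\nu_2$ is at most $1$ plus the number of quadratic factors at $3$ and $7$.

The cubic factor of $\Q(\zeta_7)^+$ can occur in a relation only if $\Q(E[2])=\Q(\zeta_7)^+$. In that case $G_3$ is not Elkies' group. Also no other prime has $e_p=3$, since it would ramify in $\Q(E[2])$. So $\nu_3=1$. In all other cases $\nu_3\le\dim\cC_3'+1\le2$, because at most one factor from Lemma \ref{red}(5) occurs.

Suppose $\nu_3=2$. Then that factor occurs in a relation, so $9\mid n$ or $10\mid n$. Also $\cC_3'\ne0$, so some $e_p=3$ and $j$ is not a cube. There is thus no quadratic factor at $3$, so $\nu_2\le2$ and $\iota(P)\mid36$.

Suppose $\nu_3\le1$. Then $\iota(P)$ divides $24$ if $7\mid n$. Otherwise it divides $12$ if $3\mid n$, and $6$ if $3\nmid n$. This suffices unless $\gcd(n,210)=1$. In that case Lemma \ref{key} shows that $\iota(P)$ divides $2$ or $3$.
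\end{proof}

\section{CM curves and the proof of Theorem \ref{main}}

The next lemma is essentially contained in \cite{BC}. We derive it in the form we need.

\begin{lemma}\label{CM}
Let $n\ge4$. For each $c$ in (a) or (b), there is a CM point of degree $\delta(n)/c$ on $X_1(n)$ with rational $j$-invariant. Every CM point with rational $j$-invariant has degree divisible by $\delta(n)/c$ for some $c\in\mathcal A(n)$.
\end{lemma}

\begin{proof}
Let $E/\Q$ have CM by an order $\cO$ with $w$ units. Over the CM field, Galois acts on $E[n]/\cO^\times$ through all of $(\cO/n)^\times/\cO^\times$ \cite{BC}. Also $\cO^\times$ acts freely on the points of order $n\ge4$. So $(E,P)$ has degree $\rho\,\varphi(n)\prod_p s_p/w$, where $s_p$ is the size of the $(\cO/n)^\times$-orbit of $\langle P_p\rangle$. Here $\rho=1$ if all these orbits are \emph{real}, that is, stable under complex conjugation, and $\rho=2$ otherwise.

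Let $p^k\|n$, with $p$ prime to the conductor. If $p$ is inert, there is one orbit. If $p$ is ramified, there are two real orbits, of sizes $p^{k-1}$ and $p^k$. If $p$ splits, there are non-real orbits of size $1$, and the only real orbit has size $\varphi(p^k)$. For a maximal order, the degree $\delta(n)/c_D(n)$ therefore occurs and divides all the others, with one exception. The exception is $D=-7$ with $2\|n$ and no other split prime. It gives $\delta(n)/3$, or $\delta(n)/24$ if $7\mid n$, and these are covered by $\mathcal A(n)$.

It remains to treat the discriminants $-12,-16,-27,-28$ at the conductor $p$. If $E/\langle P_p\rangle$ has conductor $p^f$, then $s_p=p^{\max(f-1,0)}$. From the isogeny volcano, the least value of $f$ is $k-1$ for $-12$, $\max(k-2,0)$ for $-16$ and $-27$, and $0$ for $-28$.

For $-27$ the number of subgroups with least $f$ is odd, so one of them is real. For the other three, a real orbit of least size exists exactly when $2^k\le2,4,2$ respectively. Indeed, these are the largest $2$-power degrees of rational cyclic isogenies of $E$, and a real orbit of least size for a larger $k$ would give one of twice that degree. So the only new values are $b_{-3}(n)$ for $-12$ with $4\mid n$, $b_{-4}(n)$ for $-16$ with $8\mid n$, and $3c_{-3}(n)$ for $-27$ with $27\mid n$.
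\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\geq4$, a pair $(K,E)$ as in the theorem exists if and only if $d$ is a multiple of the degree of a point of $Y_1(n)$ with rational $j$-invariant. Sections 3--7 and Lemma \ref{CM} show that each such degree is a multiple of some $\delta(n)/c$.

Conversely, Lemma \ref{CM} realizes the values in (a) and (b). The values in (c) with $m\in\{5,7,8,9,10,12,13,16,25\}$ are realized by Terao's unconditional theorem \cite[Theorem 1.2]{Ter}. It provides points of degree $e\,\delta(n)/\delta(m)$, with $e=1$ for these $m\le12$, $e=2,3$ for $m=13$, $e=2$ for $m=16$, and $e=5$ for $m=25$.

For $m=11,15,17,21,28,37$, suitable curves from Lemma \ref{special} give points of $X_1(m)$ of degree $\delta(m)/c=5,2,4,3,9,6$ \cite{GJN,BGRW,Ter}. The fibre of $X_1(n)$ above such a point has total degree $\delta(n)/c$. By Lemma \ref{special}, each point in it has degree divisible by $\delta(n)/c$. So the fibre is a single point of that degree.
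\end{proof}

\noindent Remark: Theorem \ref{main}, like the main theorems of \cite{Guz}, concerns points of order $n$. We do not settle the same question for the groups $C_m\oplus C_n$, which contains open cases of Serre's question. Indeed, let $p>37$ split in all nine fields $\Q(\sqrt D)$. Then $C_p\oplus C_p$ occurs in degree $p^2-1$ with rational $j$-invariant if and only if $p$ has type Nn for some non-CM curve over $\Q$.

\end{document}
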